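# P = W for Hausel–Proudfoot varieties by slicing with real planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancso, McBreen and Shende proved P = W for the Betti and Dolbeault spaces that Hausel and Proudfoot attach to a graph. We give a short direct proof. The preimage of a suitable general $k$-plane in the base of the integrable system is homotopy equivalent to the union of the strata of codimension at most $k$ in the Betti space. Restriction to the first set computes the perverse filtration, and restriction to the second computes the weight filtration. The proof applies to integer matrices as well as to graphs. We also recover the compatibility with deletion–contraction and the diffeomorphism between the two spaces.

## 1. Introduction

### 1.1. The spaces

Cohomology has rational coefficients. Let $E$ be a finite set and $\partial:\mathbb Z^E\to\mathbb Z^r$ an integer matrix of rank $r$. We also write $\partial:A^E\to A^r$ for any abelian group $A$. The transpose of $\partial$ maps $G=(\mathbb C^*)^r$ and its subgroup $K=(S^1)^r$ to $(\mathbb C^*)^E$. Put
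$$V=\ker(\partial:\mathbb R^E\to\mathbb R^r),\qquad V_{\mathbb C}=V+iV,\qquad d=\dim V.$$
In the *graph case*, $E$ is the edge set of a connected oriented graph $\Gamma$, with loops and multiple edges allowed. Then $\partial$ is the boundary map onto the $0$-chains of sum zero, and $V=H_1(\Gamma,\mathbb R)$.

Call $J\subset E$ *independent* if the projection $V\to\mathbb R^J$ is onto. Equivalently, the columns of $\partial$ outside $J$ have rank $r$. For a graph this says that $\Gamma\setminus J$ is connected, and those columns then generate $\mathbb Z^r$. As in [DMS], fix a *generic* $\eta\in(S^1)^r$. This means that $\{e:\theta_e=1\}$ is independent whenever $\theta\in(S^1)^E$ and $\partial\theta=\eta$.

The *Betti surface* is $\mathfrak B=\{(x,y)\in\mathbb C^2:1+xy\ne0\}$, with $\mathbb C^*$ acting by $(tx,t^{-1}y)$. Put
$$m=1+xy,\qquad \theta=m/|m|,\qquad q=|x|^2-|y|^2+i\log|m|.$$
The map $(\theta,q):\mathfrak B\to S^1\times\mathbb C$ is the Hopf map $(|x|^2-|y|^2,xy)$, written in other coordinates on the target. So it is proper, its fibre over $o=(1,0)$ is the origin, and it is a principal circle bundle elsewhere.

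The *Dolbeault surface* is the Tate curve $q:\mathfrak D\to\mathbb D$ over an open disc centred at $0$. It has a circle action, with moment map $\theta:\mathfrak D\to S^1$ for the Ooguri–Vafa metric. We use only the following properties, which are built into the construction of that metric [GW, Example 2.5 and §3]. The map $(\theta,q):\mathfrak D\to S^1\times\mathbb D$ is proper, and it is a principal circle bundle away from $o$. Over a neighbourhood of $o$ it is the Hopf map: for a constant $\lambda>0$ and smooth complex-valued coordinates $x',y'$ of weights $1,-1$,
$$\lambda\operatorname{Re}q=\tfrac12(|x'|^2-|y'|^2),\qquad \lambda\operatorname{Im}q+i\arg\theta=x'y'.\tag{1}$$
Formula (1) also fixes the sign convention for $\theta$.

Applying $m,\theta,q$ coordinatewise, define the Hausel–Proudfoot spaces
$$\begin{aligned}
\mathfrak B(\partial)&=M/G,\qquad M=\{z\in\mathfrak B^E:\partial m(z)=\eta\},\\
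\mathfrak D(\partial)&=\{z\in\mathfrak D^E:\partial\theta(z)=\eta,\ \partial q(z)=0\}/K.
\end{aligned}$$
In the graph case we write $\mathfrak B(\Gamma)$ and $\mathfrak D(\Gamma)$.

At each point of $M$ we have $x_ey_e\neq0$ outside an independent set. Hence $M$ is smooth and $G$ acts with finite stabilisers. So $\mathfrak B(\partial)$ is an affine variety with finite quotient singularities, and its cohomology carries Deligne's weight filtration $W$. In the graph case the action is free and $\mathfrak B(\Gamma)$ is smooth.

The map $q$ induces the integrable system, a proper map $h:\mathfrak D(\partial)\to\Delta:=V_{\mathbb C}\cap\mathbb D^E$. Its perverse filtration, normalised to begin at $P_0$, is
$$P_jH^n(\mathfrak D(\partial))=\operatorname{im}\Big(H^n(\Delta,{}^p\tau_{\le j+d}Rh_*\mathbb Q)\to H^n(\mathfrak D(\partial))\Big).$$

A *comparison map* is an $S^1$-equivariant homeomorphism $\mathfrak F:\mathfrak D\to q^{-1}(\mathbb D)\subset\mathfrak B$ that preserves $\theta$ and $q$. The embeddings used in [DMS, §11.1] are of this kind. Since $m=\theta\exp(\operatorname{Im}q)$, a comparison map induces a map $\mathfrak F_\partial:\mathfrak D(\partial)\to\mathfrak B(\partial)$.

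### 1.2. Results

**Theorem A (P = W).** *Comparison maps exist. For each of them, $\mathfrak F_\partial$ is an open embedding and a homotopy equivalence, and its homotopy class does not depend on $\mathfrak F$. For all $n$ and $j$,*
$$\mathfrak F_\partial^*W_{2j}H^n(\mathfrak B(\partial))=\mathfrak F_\partial^*W_{2j+1}H^n(\mathfrak B(\partial))=P_jH^n(\mathfrak D(\partial)).$$

Write $X=\mathfrak B(\partial)$. We will see that $h$ extends to a proper, non-holomorphic map $f:X\to V_{\mathbb C}$. Let $X^{\le k}\subset X$ be the Zariski open set where at most $k$ of the coordinates $x_e$ vanish. Theorem A follows from a statement about spaces.

**Theorem B.** *Let $0\le k\le d$, and let $L\subset V$ be a general real affine $k$-plane, with direction space $\vec L$. Let $\Lambda_L=\vec L+iL$, a complex affine $k$-plane in $V_{\mathbb C}$. Then $f^{-1}(\Lambda_L)\subset X^{\le k}$, and this inclusion is a homotopy equivalence.*

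We also prove the other comparison statements of [DMS]. They are not needed for Theorems A and B.

**Theorem C.** *In the graph case:*

1. *If $e$ is neither a loop nor a bridge, the pullbacks for $\Gamma\setminus e$, $\Gamma$ and $\Gamma/e$ identify the Betti and Dolbeault deletion–contraction sequences. These sequences are strictly compatible with $W$ and $P$ respectively.*
2. *The homotopy class of $\mathfrak F_\Gamma$ contains a diffeomorphism $\mathfrak D(\Gamma)\to\mathfrak B(\Gamma)$.*

### 1.3. Previous work, and what is new

The spaces were introduced in unpublished work of Hausel and Proudfoot. For graphs, Theorems A and C are due to Dancso, McBreen and Shende [DMS], and theirs is the only proof I know of for all graphs. They compare both filtrations with a third, defined by deletion maps, through a combinatorial complex. On the Betti side this uses logarithmic forms and residues. On the Dolbeault side it uses a larger family, its projectivity and monodromy, vanishing cycles, the decomposition theorem, the Cattani–Kaplan–Schmid complex, and a computation of Migliorini–Shende–Viviani.

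Since then, Sundbo [S] has given another construction of a Dolbeault deletion–contraction sequence, and Law and Tong [LT] have studied the combinatorial complex. Zhang proved P = W for two-dimensional cluster varieties [Z1], and for isolated cluster varieties of full rank [Z2] or of dimension three [Z3]. The last two papers use real analytic fibrations similar to $f$.

The new results here are Theorem B, the resulting proof of P = W, and the extension of Theorem A to integer matrices. That extension was expected in [DMS, §1.2]. The proof uses none of the tools listed above and no induction on the graph.

The constructions in §2 and the stratification in §3.1 come from [DMS]; we prove what we need about them. The use of linear slices for P = W goes back to [dCHM]. The case $k=0$ of Theorem B reflects the known relation between torus fibres and top weight [Har]. Reading off weights from a stratification by tori is in the spirit of [M]. Our use of real planes was suggested by the descriptions of perverse sheaves on complexified real arrangements in [GGM, KSch].

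### 1.4. Outside input

We use elementary topology, basic sheaf theory [KS], the basic properties of weights [D], and one further theorem. It is a consequence of Artin vanishing and the Lefschetz hyperplane theorem, and it holds for every constructible complex.

**Flag theorem** (de Cataldo–Migliorini [dCM, Theorem 4.1.1]). *Let $F$ be a bounded, algebraically constructible complex on $\mathbb C^d$, and put $k=n-j-1$. For all $\Lambda$ in a dense Zariski open set of complex affine $k$-planes,*
$$\operatorname{im}\big(H^n(\mathbb C^d,{}^p\tau_{\le j+d}F)\to H^n(\mathbb C^d,F)\big)=\ker\big(H^n(\mathbb C^d,F)\to H^n(\Lambda,F|_\Lambda)\big).$$
*Here $\Lambda=\emptyset$ if $k<0$, and $\Lambda=\mathbb C^d$ if $k\ge d$.*

## 2. One fibration for both spaces

The map $(\theta,q)$ is proper and has a one-point fibre over $o$. This gives the following principle.

> (†) Let $g$ be a map into $\mathfrak B$ or $\mathfrak D$ such that $(\theta,q)\circ g$ is continuous. Then $g$ is continuous at every point that it sends to the fixed point.

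For $A\subset\mathbb C^E$ put
$$X_A=\{z\in\mathfrak B^E:\partial\theta(z)=\eta,\ q(z)\in A\}/K.$$
The first lemma is a case of the Kempf–Ness theorem.

**Lemma 1.** *The natural map $X_{V_{\mathbb C}}\to X$ is a homeomorphism. In the graph case it is a diffeomorphism.*

*Proof.* We have $X_{V_{\mathbb C}}=N/K$, where $N=\{z\in M:\operatorname{Re}q(z)\in V\}$. Also $G\cong K\times\exp(V^\perp)$, where $V^\perp\subset\mathbb R^E$ is the orthogonal complement of $V$. For $z\in M$ consider the function
$$V^\perp\to\mathbb R,\qquad u\mapsto\sum_e\big(\exp(2u_e)|x_e|^2+\exp(-2u_e)|y_e|^2\big).$$
Its critical points are the $u$ with $\exp(u)z\in N$. We have $x_ey_e\ne0$ outside an independent set $I$, and independence says that $V^\perp\to\mathbb R^{E\setminus I}$ is injective. So the function is proper and has positive definite Hessian. It therefore has a unique critical point, which depends smoothly on $z$. Thus $(u,z)\mapsto\exp(u)z$ is a $K$-equivariant diffeomorphism $V^\perp\times N\to M$. ∎

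We identify $X$ with $X_{V_{\mathbb C}}$. Then $q$ induces a proper map
$$f:X\to V_{\mathbb C},\qquad f^{-1}(A)=X_A\quad(A\subset V_{\mathbb C}).$$

**Lemma 2.** *For $0\le a\le1$, let $\rho_a:\mathbb C\to\mathbb C$ be one of the two families*
$$w\mapsto aw\qquad\text{or}\qquad w\mapsto a\operatorname{Re}w+i\operatorname{Im}w.$$
*If $A\subset\mathbb C^E$ is stable under all $\rho_a$, applied coordinatewise, then $X_A$ deformation retracts onto $X_{\rho_0(A)}$.*

*Proof.* Choose a connection on the circle bundle $\mathfrak B\setminus\{0\}$. For $z\in\mathfrak B$, put $R_a(z)=0$ if $(\theta(z),\rho_aq(z))=o$. Otherwise the path $(\theta(z),\rho_bq(z))$, with $b$ running from $1$ to $a$, avoids $o$, because $\rho_b$ is invertible for $b>0$. In that case let $R_a(z)$ be the parallel transport of $z$ along this path.

The homotopy $R$ is continuous by (†). It is equivariant, preserves $\theta$ and covers $\rho_a$. It fixes $z$ whenever $\rho_0$ fixes $q(z)$. Apply it in every coordinate. ∎

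**Lemma 3.** *Comparison maps exist. Each one identifies $h$ with the restriction $f^{-1}(\Delta)\to\Delta$ of $f$. The map $\mathfrak F_\partial$ is a homotopy equivalence, and its homotopy class is independent of $\mathfrak F$.*

*Proof.* Since $(S^1\times\mathbb D)\setminus\{o\}\simeq S^1\vee S^2$, a circle bundle on this space is determined by its degree on a small sphere around $o$. Near the origin of $\mathfrak B$ we have
$$\operatorname{Re}q=|x|^2-|y|^2,\qquad \operatorname{Im}q+i\arg\theta=\log(1+xy).$$
This differs from (1) by an orientation-preserving change of coordinates on the target. So the bundles given by $\mathfrak D$ and $\mathfrak B$ are isomorphic. By (†), any isomorphism extends to a comparison map.

By definition, a comparison map identifies $\mathfrak D(\partial)$ with $X_\Delta=f^{-1}(\Delta)$ over $\Delta$. By Lemma 2, both $X_\Delta$ and $X$ deformation retract onto $f^{-1}(0)$.

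On the fibre $q^{-1}(0)$, two comparison maps differ by the action of $\exp(i\varphi(\theta))$, for a continuous real function $\varphi$ on the interval $S^1\setminus\{1\}$. Scaling $\varphi$ to zero gives an equivariant homotopy that preserves $\theta$ and $q$, and it is continuous by (†). So the two induced maps are homotopic on $h^{-1}(0)$, which is a deformation retract of $\mathfrak D(\partial)$. ∎

From now on we regard $\mathfrak D(\partial)$ as an open subset of $X$, and $P$ as a filtration on $H^*(X)$.

## 3. Proof of P = W

### 3.1. The weight filtration

For $z\in X$ let $J(z)=\{e:x_e=0\}$. This set is independent, since $x_e=0$ forces $m_e=1$. For independent $J$, let $Q_J=\{z:J(z)=J\}$.

**Proposition 4.** *If $k=n-j-1$, then*
$$W_{2j}H^n(X)=W_{2j+1}H^n(X)=\ker\big(H^n(X)\to H^n(X^{\le k})\big).$$

*Proof.* The preimage of $Q_J$ in $M$ has coordinates $y_e\in\mathbb C$ for $e\in J$, and $x_e,m_e\in\mathbb C^*$ for $e\notin J$. They are subject only to $\partial m=\eta$, where $m_e=1$ for $e\in J$. So $Q_J$ has codimension $|J|$ and finite quotient singularities. Scaling the $y_e$ with $e\in J$ to zero retracts $Q_J$ onto the subvariety
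$$\big((\mathbb C^*)^{E\setminus J}/G\big)\times\{m\in(\mathbb C^*)^{E\setminus J}:\partial m=\eta\}.$$
This is a finite disjoint union of algebraic tori. Hence $H^s(Q_J)$ is pure of weight $2s$ for every $s$.

The Gysin isomorphism holds rationally for varieties with finite quotient singularities. It shows that
$$H^n(X^{\le l},X^{\le l-1})\cong\bigoplus_{|J|=l}H^{n-2l}(Q_J)(-l)$$
is pure of weight $2(n-l)$. By the exact sequences of triples, $H^n(X,X^{\le k})$ has weights at most $2(n-k-1)=2j$, and $H^n(X^{\le k})$ has weights at least $2(n-k)=2j+2$. So the kernel in the statement is contained in $W_{2j}$ and contains $W_{2j+1}$. ∎

### 3.2. The perverse filtration

**Proposition 5.** *If $k=n-j-1$, then for all $\Lambda$ in a dense Zariski open set of complex affine $k$-planes in $V_{\mathbb C}$,*
$$P_jH^n(X)=\ker\big(H^n(X)\to H^n(f^{-1}(\Lambda))\big).$$

*Proof.* Stratify $V_{\mathbb C}$ according to which coordinates vanish. If $O\subset\mathbb C^*$ is a disc, the circle bundle $q^{-1}(O)\to S^1\times O$ is trivial. Using such a trivialisation for each nonvanishing coordinate, we see that $f$ is a locally trivial fibration over each stratum. Its fibres are quotients of compact real algebraic sets by $K$. They are therefore semialgebraic and have finite-dimensional cohomology.

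By proper base change, $F=Rf_*\mathbb Q$ is constructible for this stratification. So it is *algebraically* constructible, although $f$ is not holomorphic. Its perverse truncations are constructible for the same stratification.

The strata are stable under positive scaling, and $\Delta$ is a convex open neighbourhood of $0$. Hence restriction from $V_{\mathbb C}$ to $\Delta$ does not change the cohomology of $F$ or of its truncations [KS, §3.7]. Truncation commutes with restriction to open sets, and $F|_\Delta=Rh_*\mathbb Q$. Thus $P_jH^n(X)$ is the image of $H^n(V_{\mathbb C},{}^p\tau_{\le j+d}F)$. Now apply the flag theorem and proper base change. ∎

### 3.3. Proof of Theorem B

For independent $J$, the subspace $V_J=\{v\in V:v_e=0\text{ for all }e\in J\}$ has codimension $|J|$ in $V$. So the following conditions hold on a dense open set of real affine $k$-planes $L$, and they are what we mean by *general*:

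- (a) $L\cap V_J=\emptyset$ for all independent $J$ with $|J|>k$;
- (b) $\vec L+V_J=V$ for all independent $J$ with $|J|\le k$.

Put
$$\ell=\operatorname{Im}f=(\log|m_e|)_{e\in E}:X\to V,\qquad T=\ell^{-1}(L)=f^{-1}(V+iL).$$
Since $m$ is $G$-invariant, $\ell$ can be evaluated on any representative in $M$. We show that there are inclusions
$$f^{-1}(\Lambda_L)\subset T\subset X^{\le k},$$
and that both are homotopy equivalences.

*The first inclusion.* By Lemma 2, scaling real parts to zero retracts both $f^{-1}(\vec L+iL)$ and $f^{-1}(V+iL)$ onto $f^{-1}(iL)$.

*The second inclusion.* Since $x_e=0$ forces $m_e=1$, we have $\ell(z)\in V_{J(z)}$ for every $z$. So (a) gives $T\subset X^{\le k}$.

Cover $X^{\le k}$ by the open sets
$$U_J=\{x_e\ne0\text{ for all }e\notin J\},\qquad J\text{ independent},\ |J|\le k.$$
This cover is closed under intersections, since $U_J\cap U_{J'}=U_{J\cap J'}$. By the gluing theorem for open covers [Hat, Propositions 4G.1 and 4G.2], it suffices to show that each inclusion $T\cap U_J\subset U_J$ is a homotopy equivalence. (For the cohomological statement, Mayer–Vietoris is enough.)

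Over $U_J$, use $(x_e,m_e)\in(\mathbb C^*)^2$ as coordinates for $e\notin J$. Let $v\in V_J$ act by
$$m_e\mapsto\exp(v_e)\,m_e\qquad(e\notin J),$$
fixing every $x_e$, and fixing $y_e$ for $e\in J$. This preserves the equation $\partial m=\eta$ and commutes with $G$. So $V_J$ acts on $U_J$, and $\ell(v\cdot z)=\ell(z)+v$.

By (b), we can choose a subspace $C\subset V_J$ with $V=\vec L\oplus C$. Every point of $V$ is uniquely the sum of a point of $C$ and a point of $L$. Hence the action gives a homeomorphism
$$C\times(T\cap U_J)\xrightarrow{\ \sim\ }U_J.$$
Since $C$ is a vector space, $T\cap U_J$ is a deformation retract of $U_J$. ∎

### 3.4. Proof of Theorem A

By Lemma 3, it remains to compare the filtrations. Put $k=n-j-1$. By Propositions 4 and 5, the three subspaces are all equal to $H^n(X)$ if $k<0$, and all zero if $k\ge d$.

Let $0\le k<d$. The planes $\Lambda_L$ are the real points of the Grassmannian of complex affine $k$-planes, for the real form $iV$ of $V_{\mathbb C}$. A nonempty open set of real points of this Grassmannian is Zariski dense. So some $\Lambda_L$ satisfies both Theorem B and Proposition 5. For this plane,
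$$\begin{aligned}
P_jH^n(X)&=\ker\big(H^n(X)\to H^n(f^{-1}(\Lambda_L))\big)\\
&=\ker\big(H^n(X)\to H^n(X^{\le k})\big)\\
&=W_{2j}H^n(X)=W_{2j+1}H^n(X),
\end{aligned}$$
by Proposition 5, Theorem B and Proposition 4 in turn. ∎

## 4. Deletion–contraction: proof of Theorem C(1)

Let $e$ be neither a loop nor a bridge of $\Gamma$. A solution of $\partial\theta=\eta$ for $\Gamma\setminus e$, or of the induced equation for $\Gamma/e$, extends to a solution for $\Gamma$. So $\eta$ induces generic parameters for both graphs.

The loci $z_e=0$ in $\mathfrak B(\Gamma)$ and $\mathfrak D(\Gamma)$ are $\mathfrak B(\Gamma\setminus e)$ and $\mathfrak D(\Gamma\setminus e)$. Let $\gamma:\mathbb C^*\to G$ be the cocharacter of the endpoint of $e$ that acts on $x_e$ with weight $1$. Then $G$ is the product of $\gamma(\mathbb C^*)$ and the group attached to $\Gamma/e$.

We first recall the definitions of the two sequences [DMS, §§6.3, 8.5, 11.3]. Put
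$$A=V_{\mathbb C}+\mathbb Ce=H_1(\Gamma/e,\mathbb C)\times\mathbb C,\qquad Z=X_A,\qquad S=\{x_e=0\}\subset Z.$$
The space $Z$ contains $X$, and it contains $Y=X_{A\cap\mathbb D^E}$ as an open subset. Define
$$p:Z\setminus S\to\mathfrak B(\Gamma/e)$$
by applying $\gamma(x_e/|x_e|)^{-1}$ and then forgetting $z_e$.

*The Betti sequence* is the Gysin sequence of the smooth divisor $X\cap S\subset X$:
$$\cdots\to H^{n-2}(\mathfrak B(\Gamma\setminus e))(-1)\to H^n(\mathfrak B(\Gamma))\to H^n(\mathfrak B(\Gamma/e))\to\cdots.$$
Its first term is identified by restriction to $\mathfrak B(\Gamma\setminus e)\subset X\cap S$. Its third term is identified by the algebraic isomorphism $\beta:X\setminus S\to\mathfrak B(\Gamma/e)$ that applies $\gamma(x_e)^{-1}$ and forgets $z_e$. This is an isomorphism because $\partial m=\eta$ determines $m_e$ from the other coordinates.

*The Dolbeault sequence* is the Gysin sequence of $Y\cap S\subset Y$. In the notation of [DMS], $Y=\mathfrak D(\Gamma/e)\star\mathfrak D$. The subspace $Y\cap S$ is the locus where $z_e$ lies in the thimble
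$$\{x=0\}=\{\theta=1,\ q\in\mathbb R_{\le0}\}.\tag{2}$$
The three terms are identified by restriction to
$$\mathfrak D(\Gamma\setminus e)\subset Y\cap S,\qquad \mathfrak D(\Gamma)\subset Y,\qquad Y_\epsilon=Y\cap\{q_e=\epsilon\}\subset Y\setminus S.$$
Here $\epsilon>0$ is small, and $Y_\epsilon$ is identified with $\mathfrak D(\Gamma/e)$ by $p$. The map $p$ is a homeomorphism between these two spaces because $\theta_e$, $q_e=\epsilon$ and the condition $x_e>0$ determine $z_e$. The proof below also shows that all these restrictions are isomorphisms.

*Proof of C(1).* We show that both sequences are isomorphic, by restriction, to the Gysin sequence of $S\subset Z$.

At a point with $\partial\theta=\eta$, let $I=\{e':\theta_{e'}=1\}$. Since $I$ is independent, $(\partial\theta,\partial q)$ is a submersion in the variables outside $I$ alone. So $X$ and $Z$ are manifolds. Along $S$ we have $e\in I$. Hence $x_e$, viewed as a section of a complex line bundle, vanishes transversally on both $X$ and $Z$. The Gysin sequence for $Z$ therefore restricts to those for $X$ and $Y$.

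By (2), the radial homotopy of Lemma 2 preserves $S$. It retracts $Z$, $X$, $Y$ and $\mathfrak D(\Gamma)$ onto $f^{-1}(0)$. It retracts $S$, $X\cap S$, $Y\cap S$, $\mathfrak B(\Gamma\setminus e)$ and $\mathfrak D(\Gamma\setminus e)$ onto $f^{-1}(0)\cap S$. By the five lemma, the two restriction maps of Gysin sequences are isomorphisms. We obtain an isomorphism from the Betti sequence to the Dolbeault sequence. On the first two terms it is restriction along $\mathfrak D(\Gamma\setminus e)\subset\mathfrak B(\Gamma\setminus e)$ and $\mathfrak D(\Gamma)\subset\mathfrak B(\Gamma)$.

For the third term, note that $p|_{X\setminus S}$ is homotopic to $\beta$. To see this, apply $\gamma(x_e/|x_e|^a)^{-1}$, for $0\le a\le1$, to representatives in $N$, and forget $z_e$. So for $\alpha\in H^*(\mathfrak B(\Gamma/e))$, the class $p^*\alpha$ restricts to $\beta^*\alpha$ on $X\setminus S$, and to $\alpha|_{\mathfrak D(\Gamma/e)}$ on $Y_\epsilon$. Hence the isomorphism on the third term is restriction along $\mathfrak D(\Gamma/e)\subset\mathfrak B(\Gamma/e)$.

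The Betti sequence is a sequence of mixed Hodge structures, so it is strict for $W$. By Theorem A for the three graphs, the Dolbeault sequence is strict for $P$. The Tate twist becomes a shift of $P$ by one. ∎

## 5. The diffeomorphism: proof of Theorem C(2)

**A smooth embedding.** We first rescale $q$ on $\mathfrak B$ so that its local form is exactly (1). Near $m=1$, let $g(m)$ be a holomorphic square root of $(\log m)/(m-1)$. Choose a smooth positive function $c$ on $\mathbb C^*$ equal to $\frac12|g|^2$ near $1$, and put
$$\tilde q=\lambda^{-1}\big(c(m)(|x|^2-|y|^2)+i\log|m|\big).$$
In the coordinates $(x',y')=(g(m)x,g(m)y)$, the pair $(\theta,\tilde q)$ satisfies (1). This gives an equivariant diffeomorphism $\Phi_0$ between $\mathfrak D$ and $\mathfrak B$ over a small ball $B$ around $o$.

As in Lemma 3, there is also a smooth bundle isomorphism $\Phi_1$ over $(S^1\times\mathbb D)\setminus\{o\}$. Since $B\setminus\{o\}$ is simply connected, $\Phi_0=\exp(i\varphi)\Phi_1$ there, for a smooth real function $\varphi$. Let $\chi$ be a bump function supported in $B$ and equal to $1$ near $o$. Then $\exp(i\chi\varphi)\Phi_1$ extends to a smooth equivariant open embedding $\mathfrak D\to\mathfrak B$ that carries $(\theta,q)$ to $(\theta,\tilde q)$.

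Lemma 1 holds for $\tilde q$: in its proof, multiply the $e$-th summand by the positive $G$-invariant number $c(m_e)$. We obtain a smooth proper map $\tilde f:X\to V_{\mathbb C}$ and a diffeomorphism $\mathfrak D(\Gamma)\to\tilde f^{-1}(\Delta)$. Since $\tilde q^{-1}(0)=q^{-1}(0)$, the last paragraph of the proof of Lemma 3 shows that this embedding into $X$ is homotopic to $\mathfrak F_\Gamma$.

**Stretching the image.** The radial vector field on $V_{\mathbb C}$ lifts along $\tilde f$ to a smooth vector field $\xi$ on $X$. To construct it, work near a point of the level set $\{\partial\theta=\eta,\ \partial\tilde q=0\}$, and let $I=\{e:\theta_e=1\}$ at that point.

- For $e\in I$, the radial field of $\mathbb C$ lifts locally along $\tilde q$, because $\tilde q$ is locally either a submersion or a homogeneous quadratic map.
- For $e\notin I$, the map $(\theta,\tilde q)$ is a submersion. So the radial field lifts with any prescribed $\theta_e$-component.

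Since $I$ is independent, the prescribed components can be chosen to preserve $\partial\theta$. Patch these local lifts by a partition of unity and average over $K$. This gives $\xi$.

Choose a smooth function $\kappa:\Delta\to(0,1]$ that equals $1$ on a ball $\Delta_0$ around $0$ and is at most a constant times the distance to the boundary of $\Delta$. Since $\tilde f$ is proper, $\xi$ has a complete flow $\phi_t$ on $X$, and $(\kappa\circ\tilde f)\xi$ has a complete flow $\psi_t$ on $\tilde f^{-1}(\Delta)$.

In negative time, each flow carries any compact set into $\tilde f^{-1}(\Delta_0)$, where the two vector fields agree. So on each compact set, $\phi_t\psi_{-t}$ is independent of $t$ for large $t$, and the same holds for $\psi_t\phi_{-t}$. The limits are mutually inverse diffeomorphisms between $\tilde f^{-1}(\Delta)$ and $X$. They are the identity on the deformation retract $\tilde f^{-1}(0)$. Hence the resulting diffeomorphism $\mathfrak D(\Gamma)\to X$ is homotopic to $\mathfrak F_\Gamma$. ∎
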